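# Persistence of polarons in doped C₆₀: Exact results on the effects of disorder

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The adiabatic Su-Schrieffer-Heeger model of C₆₀ with $n$ additional electrons is studied analytically in the presence of bond and site disorder. Simulations have suggested that polarons withstand disorder for $n=1,2$ but break down at heavier doping. We prove that they persist for all $1\le n\le6$. For site potentials of any amplitude $U$ (in units of the hopping) and bond disorder up to 0.03 Å, the polaron binding energy and the gap at the Fermi level exceed a positive constant times $(1+U)^{-2}$. The exponent is optimal. For weak coupling and weak disorder, the distributions of bond lengths and charges are derived. Their peaks merge at heavy doping although the polaron keeps its full amplitude. At realistic coupling, every ground state with $n\le2$ is proved to be dimerized below explicit disorder strengths, and the clean neutral ground state is proved to be unique and icosahedral.

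## I. INTRODUCTION

The lattice distortions of C₆₀ and its anions are always measured in surroundings that break the icosahedral symmetry. Nevertheless, they are seen clearly: (1) Nuclear magnetic resonance finds two bond lengths in the neutral molecule [1]. (2) Electron spin resonance finds a Jahn-Teller distortion of C₆₀⁻ whose axis is fixed by the crystal field [2]. (3) Tunneling microscopy finds distorted molecules in heavily doped K₄C₆₀ [3].

The Su-Schrieffer-Heeger (SSH) model [4] describes the doping-induced distortions as polarons [5,6]. Harigaya [7] added gaussian bond and site disorder and computed histograms of bond lengths and charges. Separate peaks survived for one or two additional electrons and merged for three or more. He concluded that polarons and dimerization are rather stable at light doping, and that the polaron structure breaks down at heavy doping.

These conclusions rest on iterated solutions for sampled potentials, and we know of no proof of either. Global minima of SSH-type energies have been analyzed for clean, half-filled, bipartite lattices, namely rings [8] and graphene [9,10]. For C₆₀, local minimality has been proved in classical force fields [11]. The linear Jahn-Teller problem of the anions has been solved within the lowest empty shell [12], and random strains are known to pin Jahn-Teller distortions [13].

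Here we treat global minima of the full model, with sixty orbitals and ninety bonds. We obtain three results.

- (A) No strength of site disorder destroys the polaron, at light or heavy doping. The reason is a frustration property of the C₆₀ graph.
- (B) In the weak-coupling limit, the merging of peaks follows from the random orientation of intact polarons. It therefore does not imply a breakdown.
- (C) At the parameters of Ref. 7, the dimerization of the neutral and lightly doped molecule survives every disorder configuration below explicit strengths.

Section II defines the model, and Sec. III collects the spectral data and two polaron inequalities. Results (A), (B), and (C) are stated and proved in Secs. IV, V, and VI. Section VII discusses their scope.

## II. MODEL

We consider

$$H=\sum_{\langle i,j\rangle,\sigma}(-t_0+\alpha y_{ij}+\alpha\,\delta y_{ij})(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+\sum_{i,\sigma}U_ic^\dagger_{i\sigma}c_{i\sigma}+\frac K2\sum_{\langle i,j\rangle}y_{ij}^2 \tag{1}$$

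with $60+n$ electrons, $0\le n\le6$. The classical bond variables obey $\sum y_{ij}=0$, as in Ref. 6. The bond disorder $\delta y_{ij}$ and the site disorder $U_i$ may be present together. The parameters of Ref. 7 are $t_0=2.1$ eV, $\alpha=6.0$ eV/Å, and $K=52.5$ eV/Å$^2$. They give the coupling $g\equiv2\alpha^2/Kt_0=32/49$.

Energies are measured in units of $t_0$. The one-electron hamiltonian is $h=-A+X+V$. Here $A$ is the adjacency matrix, $X_{ij}=\alpha y_{ij}/t_0$, and $V$ contains both kinds of disorder. We write $\|Z\|^2={\rm Tr}\,Z^TZ$. The symbol $\Pi$ denotes the orthogonal projection onto symmetric matrices that are supported on the bonds and have zero sum.

The density matrix is $\gamma=\sum_k\nu_k\phi_k\phi_k^T$. The $\phi_k$ are real and orthonormal, and the occupations are $2,\dots,2,0,\dots,0$, with a single 1 in between for odd $n$. The energy is

$$E(X,\gamma)={\rm Tr}\,h\gamma+\frac{\|X\|^2}{2g}={\cal E}(\gamma)+\frac{\|X+g\Pi\gamma\|^2}{2g},\qquad {\cal E}(\gamma)={\rm Tr}(V-A)\gamma-\frac g2\|\Pi\gamma\|^2 . \tag{2}$$

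A *ground state* is a global minimum of $E$. Its orbitals can be taken to be eigenvectors of $h$, with energies $\epsilon_1\le\epsilon_2\le\cdots$. It satisfies $X=-g\Pi\gamma$, that is,

$$y_{ij}=-\frac{2\alpha}{K}(\gamma_{ij}-\bar p),\qquad \bar p=\frac{{\rm Tr}\,A\gamma}{180}. \tag{3}$$

For any change $\delta\gamma$ of its density matrix, we then have exactly

$${\cal E}(\gamma+\delta\gamma)-{\cal E}(\gamma)={\rm Tr}\,h\,\delta\gamma-\frac g2\|\Pi\,\delta\gamma\|^2 . \tag{4}$$

We call the sixty pentagon edges single bonds and the other thirty edges double bonds. Let $S$ be the adjacency matrix of the double bonds, and put $B=S-A/3$. Then $\|B\|^2=40$, and the icosahedral distortions are the multiples of $B$. The *dimerization* is $\Delta=-{\rm Tr}\,BX/40$. The single bonds are on average longer than the double bonds by $t_0\Delta/\alpha$.

## III. POLARONS IN C₆₀

The eigenvalues $x$ of $A+(r-1)S$ are known [14]. With $\tau=(1\pm\sqrt5)/2$, they are the roots of

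$$\begin{array}{ll}
A_g: & x=r+2,\\
T_{1g},T_{2g}: & x=\tau^{-1}-r,\\
T_{1u},T_{2u}: & x^2-\tau^2x+(2-r)\tau^{-1}-r^2=0,\\
G_g,\ G_u,\ H_u: & x^2+x=r^2+1,\quad (r+1)^2,\quad r^2-r+1,\\
H_g: & x^3-(r+1)x^2-(r^2-2r+3)x+r^3-r^2+r+2=0 .
\end{array}\tag{5}$$

By the Hellmann-Feynman theorem, $s=dx/dr$ is the mean value of $S$ in a level. Table I gives $x$, $s$, and the degeneracy $d$ at $r=1$. All spectral data in this paper are evaluations of Eq. (5).

**TABLE I.** Levels of $A$.

| $x$ | $d$ | $s$ | $x$ | $d$ | $s$ |
|---|---|---|---|---|---|
| 3 | 1 | 1 | −0.13856 | 3 | −0.90428 |
| 2.75660 | 3 | 0.90428 | −0.38197 | 3 | −1 |
| 2.30278 | 5 | 0.70313 | −1.30278 | 5 | −0.03647 |
| 1.82025 | 3 | 0.11722 | −1.43828 | 3 | −0.11722 |
| 1.56155 | 4 | 0.97014 | −1.61803 | 5 | −0.44721 |
| 1 | 9 | 13/27 | −2 | 4 | −2/3 |
| 0.61803 | 5 | 0.44721 | −2.56155 | 4 | −0.97014 |
| | | | −2.61803 | 3 | −1 |

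Let $\gamma_0$ fill the thirty orbitals with $x>0$. Then

$${\rm Tr}\,A\gamma_0={\rm Tr}|A|=93.1616,\qquad b_0\equiv{\rm Tr}\,B\gamma_0=5.0064 . \tag{6}$$

The lowest empty shell is a $T_{1u}$ triplet. Its orbitals are $\phi(i)={\bf e}_i\cdot\boldsymbol\omega/\sqrt{20}$, where the ${\bf e}_i$ are fixed unit vectors and $\boldsymbol\omega$ is any unit vector. The product ${\bf e}_i\cdot{\bf e}_j$ equals $c_1=s$ on double bonds and $c_2=(x-rs)/2$ on single bonds.

For a symmetric $3\times3$ matrix $C$, put $\hat C_{ij}={\bf e}_i\cdot C{\bf e}_j/20$. The traceless $C$ form the five-dimensional irreducible representation $H_g$. For such $C$, the matrix $\hat C$ is orthogonal to every icosahedral matrix, and any invariant quadratic form is proportional to ${\rm Tr}\,C^2$. The constant is found by summing over an orthonormal basis of $H_g$, using that the traceless symmetric part of ${\bf e}_i{\bf e}_j^T$ has squared norm $[3+({\bf e}_i\cdot{\bf e}_j)^2]/6$. This gives

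$$\|\Pi\hat C\|^2=\lambda\,{\rm Tr}\,C^2,\qquad \lambda=\frac{9+c_1^2+2c_2^2}{200},\qquad \sum_i\hat C_{ii}^2=\frac{{\rm Tr}\,C^2}{50}. \tag{7}$$

We have $\lambda=0.0506$ at $r=1$ and $\lambda=0.0507$ at $r=1.1$. Equation (7) expresses the familiar rotational degeneracy of the linear Jahn-Teller problem [12].

Three signatures of a polaron remain meaningful when disorder has removed all symmetry. The added electron splits its level from the empty ones, gains a binding energy, and displaces the lattice. All three are controlled by

$$w(\chi)^2=\sum_{\langle i,j\rangle}|\chi_i\chi_j-m|^2,\qquad m=\frac1{90}\sum_{\langle i,j\rangle}\chi_i\chi_j ,$$

where $\chi$ is a real or complex vector.

First, take a ground state and an index $k$ with $\nu\equiv\nu_k-\nu_{k+1}>0$. We rotate the two orbitals into each other by an angle $\vartheta$, in the spirit of the "no unfilled shells" argument of Hartree-Fock theory [15]. With $\chi=\phi_k+i\phi_{k+1}$, this gives
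$$\delta\gamma=\nu\sin\vartheta\;{\rm Im}(e^{-i\vartheta}\chi\chi^T),\qquad {\rm Tr}\,h\,\delta\gamma=\nu\sin^2\!\vartheta\,(\epsilon_{k+1}-\epsilon_k).$$
Expression (4) cannot be negative. Dividing it by $\nu\sin^2\vartheta$ and averaging over $\vartheta$, we obtain

$$\epsilon_{k+1}-\epsilon_k\ge\frac{g\nu}{2}\,w(\phi_k+i\phi_{k+1})^2 . \tag{8}$$

Second, let $(X',\gamma')$ and $(X,\gamma)$ be ground states with $n-1$ and $n$ additional electrons in the same sample. The *binding energy* $E_b$ is the lowest energy with $n$ additional electrons on the frozen lattice $X'$, minus $E(X,\gamma)$. Let $\phi$ be the lowest orbital that $\gamma'$ does not fill completely. Then

$$\frac{\|X-X'\|^2}{2g}\ \ge\ E_b\ \ge\ g\,w(\phi)^2 . \tag{9}$$

The first inequality follows from Eq. (2) evaluated at $(X',\gamma)$. The second follows from Eq. (4) at $\gamma'$ with $\delta\gamma=\phi\phi^T$.

## IV. STRONG-DISORDER EFFECTS

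**(A)** *Let $0<g\le32/49$, and let $|V_{ij}|\le3/35$ on every bond, which means $|\delta y_{ij}|\le0.03$ Å for the parameters of Sec. II. Let the site potentials be arbitrary, and put $U=\max_i|U_i|/t_0$. There is an absolute constant $C_0>0$ such that all ground states with $1\le n\le6$ satisfy*

$$\epsilon_{k+1}-\epsilon_k\ge\frac{C_0\,g}{(1+U)^2}\quad\text{whenever }\nu_k>\nu_{k+1},\qquad \frac{\|X-X'\|^2}{2g}\ge E_b\ge\frac{C_0\,g}{(1+U)^2}. \tag{10}$$

*The exponent 2 cannot be lowered.*

We must bound $w$ from below. This takes four steps, and a fifth shows optimality.

*Step 1: The hoppings stay positive.* The hopping integrals of a ground state are $t_{ij}=1-V_{ij}+g(\gamma_{ij}-\bar p)$. Every density matrix obeys $(\gamma-1)^2\le1$. Hence the three bond orders $p_j=\gamma_{ij}$ at a site $i$ satisfy $p_1^2+p_2^2+p_3^2\le1$. For the same reason, $\bar p\le{\rm Tr}|A|/180<0.518$.

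Now reverse the sign of all orbitals at site $i$. By Eq. (2), $\cal E$ changes by
$$4\sum_j(1-V_{ij}-g\tilde p)\,p_j\ \ge\ 0,$$
where $\tilde p<0.518$ is the average of $\bar p$ before and after the reversal. The three coefficients are positive, and their ratios are below 1.3. A negative $p_1$ therefore obeys $|p_1|\le1.3\sqrt{2(1-p_1^2)}$, so $p_1>-0.879$. It follows that

$$0.001\le t_{ij}\le2.1 . \tag{11}$$

*Step 2: Frustration.* Let $T$ be any hopping matrix of C₆₀ with all $t_{ij}>0$. We claim that *no real $\phi\ne0$ has both $T\phi=0$ and $\phi_i\phi_j=0$ on every bond.*

Suppose that one does. Regard the twelve pentagons as the vertices of an icosahedron whose edges are the double bonds. A carbon site is then one end of an edge. If $\phi\neq0$ at the end $a$ of the edge $ab$, draw an arrow $a\to b$ and give it the sign of $\phi$.

Since the bond products vanish, no edge carries two arrows, and two consecutive edges at a vertex are never both outgoing. The equation $T\phi=0$ at one end of an edge involves the incoming arrow on that edge and the outgoing arrows on the two edges next to it. If any of these is present, both signs must occur among them.

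Number the edges at a vertex cyclically from 0 to 4. At most two are outgoing.

- If exactly one is outgoing, both edges next to it must be incoming.
- If two are outgoing, we may call them 1 and 4. Then 2 and 3 must be incoming, with signs opposite to those of 1 and 4, respectively.

Thus each vertex has at least as many incoming as outgoing arrows. The totals are equal, so equality holds at each vertex. Every vertex met by an arrow therefore has the pattern (empty, out, in, in, out), in which adjacent incoming and outgoing arrows have opposite signs.

Take such a vertex $a$, with neighbors $a_0,\dots,a_4$, so that $a\to a_1$, $a_2\to a$, and $a_3\to a$. The edge $a_2a_3$ lies next to an outgoing edge at both of its ends, so it is empty. At $a_2$, the outgoing edge to $a$ lies between this empty edge and $a_2a_1$. The pattern then forces $a_1\to a_2$. The sign must now change at each of the three corners of the circuit $a\to a_1\to a_2\to a$. This is impossible, and the claim follows.

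*Step 3: Eigenvectors.* By Step 2 and compactness, there is a constant $C_1>0$ with

$$|T\phi|^2+\sum_{\langle i,j\rangle}|\phi_i\phi_j|\ge C_1$$

for all real unit vectors and all hoppings in the range (11). This constant does not involve the site potentials.

An eigenvector of $h$ satisfies $(T\phi)_i=(V_{ii}-\epsilon)\phi_i$, with $|\epsilon|\le U+6.3$. Therefore

$$|T\phi|^2=\sum_{\langle i,j\rangle}t_{ij}(V_{ii}+V_{jj}-2\epsilon)\phi_i\phi_j\le27(1+U)\sum_{\langle i,j\rangle}|\phi_i\phi_j| ,$$

and so

$$\sum_{\langle i,j\rangle}|\phi_i\phi_j|\ge\frac{C_1}{28(1+U)} . \tag{12}$$

*Step 4: Removal of the mean.* For any $\chi$, we have $\sum|\chi_i\chi_j|\le\sqrt{90}\,w+90|m|$. It remains to bound $|m|$ by a multiple of $w$.

The orbital in Eq. (9) is not the lowest one, so it changes sign by the Perron-Frobenius theorem. Hence some bond has $\phi_i\phi_j\le0$. Every pentagon also has a bond with $\phi_i\phi_j\ge0$. It follows that $|m|\le w$.

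For the vector $\chi$ in Eq. (8), suppose that $w<0.3|m|$. Then $|\arg(\chi_i\chi_j/m)|<\pi/10$ on every bond. Around a pentagon,

$$\chi_1^2=\frac{(\chi_1\chi_2)(\chi_3\chi_4)(\chi_5\chi_1)}{(\chi_2\chi_3)(\chi_4\chi_5)} ,$$

so ${\rm Re}(\chi_i^2/m)>0$ at every site. But orthonormality gives $\sum_i\chi_i^2=0$. Hence $|m|\le w/0.3$.

In the complex case, $|\chi_i\chi_j|\ge|\phi_k(i)\phi_k(j)|$. In both cases, therefore, Eq. (12) gives $310\,w\ge C_1/[28(1+U)]$. Equations (8) and (9) now yield Eq. (10).

*Step 5: Optimality.* Fix $g$, take $\delta y=0$, and let $k=\lceil(60+n)/2\rceil$. Put the potential 0 on two antipodal sites, $-U$ on $k-1$ other sites not adjacent to them, and $+U$ on the rest.

As $U\to\infty$, the three groups of orbitals lie within $O(U^{-1})$ of the three coordinate subspaces. The lowest group is full, the highest is empty, and the two middle sites are not bonded. Thus $X$ and $X'$ are $O(U^{-1})$, and Eq. (9) gives $E_b=O(U^{-2})$. By second-order perturbation theory, $\epsilon_k$ and $\epsilon_{k+1}$ both equal $-3/U+O(U^{-2})$. This completes the proof of (A).

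Step 2 is not a consequence of the pentagons alone. It fails for the dodecahedron C₂₀ with equal hoppings, where alternating signs on an inscribed cube give a zero mode with vanishing bond products.

## V. WEAK-DISORDER EFFECTS

We now ask why the histograms lose their structure if the polarons persist. Put $\eta=g+\|V\|$. The ratio $\|V\|/g$ is unrestricted, so the disorder may split the $T_{1u}$ shell far more strongly than the polaron does.

**(B)** *As $\eta\to0$, every ground state with $1\le n\le5$ satisfies*

$$\begin{aligned}
\Delta&=g\left[\frac{b_0}{40}+\frac{n(c_1-c_2)}{60}+O(\eta)\right]\simeq g\,(0.1252-0.02145\,n),\\
\|X+\Delta B\|^2&=g^2\left[\tfrac23\lambda J_n+O(\eta)\right],\qquad (J_1,\dots,J_5)=(1,4,3,4,1),\\
\epsilon_{k+1}-\epsilon_k&\ge g\lambda(\nu_k-\nu_{k+1})[1-O(\eta)],\qquad k=31,32 .
\end{aligned}\tag{13}$$

*Suppose further that the $\delta y_{ij}$ and $U_i$ are independent centered gaussians with standard deviations $y_s$ and $U_s$, and put $\sigma^2=(\alpha^2y_s^2+U_s^2)/t_0^2$. If $\sigma\to0$ and $g^2/\sigma\to0$, the orientation of the polaron becomes uniformly distributed, and the charges and bond orders converge in distribution to those in Eqs. (14), (16), and (17).*

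The matrix $X+\Delta B$ is the symmetry-breaking part of the distortion, and the $J_n$ are the known ratios for the clean molecule [12]. To leading order, disorder leaves the amplitude unchanged, and the polaron is as large at $n=4$ as at $n=2$.

To prove (B), note that $h=-A+O(\eta)$ and that the $T_{1u}$ shell is isolated. An orthogonal matrix $1+O(\eta)$ therefore maps the spectral subspaces of levels 1–30 and 31–33 onto those of $-A$. It maps $\gamma$ to

$$\gamma_0+\hat\Gamma,\qquad \Gamma=\sum_{l=1}^3\nu_{30+l}\,\boldsymbol\omega_l\boldsymbol\omega_l^T , \tag{14}$$

where $\{\boldsymbol\omega_l\}$ is an orthonormal frame. The traceless part of $\Gamma$ has squared norm $2J_n/3$. Equations (3) and (7) then give the first two lines of Eq. (13). For two orthonormal $T_{1u}$ orbitals, Eq. (7) gives $w^2=2\lambda$, so Eq. (8) yields the third line.

The matrix (14) commutes with $A$, so the rotation changes $\cal E$ only by $O(\eta^2)$. By Eq. (7), ${\cal E}(\gamma_0+\hat\Gamma)$ depends on the frame only through ${\rm Tr}\,V\hat\Gamma={\rm Tr}\,W\Gamma$, where $W=\sum_{ij}V_{ij}{\bf e}_i{\bf e}_j^T/20$. Hence $\Gamma$ minimizes ${\rm Tr}\,W\Gamma$ over all frames up to an error $O(\eta^2)$.

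For traceless $C$, Eq. (7) shows that ${\rm Tr}\,WC$ is a centered gaussian with variance

$$\left(2\lambda\alpha^2y_s^2+U_s^2/50\right){\rm Tr}\,C^2/t_0^2 .$$

The traceless part of $W$ thus belongs to the traceless gaussian orthogonal ensemble, with a scale comparable to $\sigma$. Its eigenvalues are almost surely distinct, and its eigenframe is uniformly distributed. The unique minimizing $\Gamma$ fills its eigenvectors in increasing order. Since $\eta^2/\sigma\to0$ in probability and the set of frames is compact, the actual $\Gamma$ approaches this minimizer in probability. The frame in Eq. (14) is therefore uniform in the limit.

The resulting averages are the powder patterns of magnetic resonance [16]. For a uniform unit vector, the squares $\xi_l$ of its components have the density $(2\pi)^{-1}(\xi_1\xi_2\xi_3)^{-1/2}$ on the simplex. Let $a,b>0$. Integrating over $\xi_3=\cos^2\!\vartheta\,(a-q)/(a+b)$, we find that $Q_{a,b}=a\xi_1-b\xi_3$ has the density

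$$f_{a,b}(q)=\frac1\pi\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{(a+b)q+b(a-q)\cos^2\vartheta}}\qquad(0<q<a), \tag{15}$$

with $f_{a,b}(-q)=f_{b,a}(q)$. This function decreases on both sides of a single logarithmic peak at $q=0$.

The excess charge at a site is $\rho={\bf e}_i\cdot\Gamma{\bf e}_i/20$. Its distribution is

$$D_n(\rho)=\begin{cases}\sqrt{5/(n\rho)}\quad(0<\rho<n/20), & n=1,2,\\ 20f_{1,1}(20\rho-1), & n=3,\\ D_{6-n}(1/10-\rho), & n=4,5.\end{cases} \tag{16}$$

On a bond with ${\bf e}_i\cdot{\bf e}_j=c$, the quadratic form $({\bf e}_i\cdot\boldsymbol\omega)({\bf e}_j\cdot\boldsymbol\omega)$ has the eigenvalues $a,0,-b$, where $a=(1+c)/2$ and $b=(1-c)/2$. The bond order is therefore distributed as

$$\gamma_{ij}=\begin{cases}(\gamma_0)_{ij}+\dfrac n{20}\,Q_{a,b}, & n=1,2,\\[2mm] (\gamma_0)_{ij}+\dfrac c{10}-\dfrac{6-n}{20}\,Q_{a,b}, & n=4,5.\end{cases} \tag{17}$$

This proves (B).

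By Eq. (3), the bond-length distribution $D(y)$ is a mixture of two such patterns. The double bonds have weight 1/3 and the single bonds have weight 2/3. In units of $2\alpha/K$, the two peaks are separated by

$$\frac{b_0}{40}=0.1252\quad(n=1,2),\qquad \left|\frac{b_0}{40}+\frac{c_1-c_2}{10}\right|=0.0036\quad(n=4,5).$$

For $n=4$ and 5, the separation is much smaller than the total width of each pattern, which is 0.1 and 0.05, respectively. Thus *the peaks nearly coincide at heavy doping although the polaron is intact in every sample*.

Equation (16) gives a similar result for the charges. For $n=1,2$, it has a peak at zero and a shoulder on the positive side, as reported in Ref. 7. For $n=3$, it has a single peak at exactly $\rho=n/60$. A peak at this position was attributed in Ref. 7 to uniform doping, but here it is produced by a polaron of full amplitude.

## VI. DISORDER EFFECTS ON THE DIMERIZATION

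We return to the parameters of Sec. II. For a given sample, let $y_{\rm rms}$ be the root mean square of the ninety $\delta y_{ij}$. Let $U_{\rm rms}$ be the root mean square of the sixty $U_i$ about their mean.

**(C)** *Every ground state with $n=0,1,2$ has $\Delta>0$ if*

$$\frac{y_{\rm rms}}{y^{(n)}}+\frac{U_{\rm rms}}{U^{(n)}}\le1, \tag{18}$$

*where $y^{(n)}=0.009,\ 0.005,\ 0.002$ Å and $U^{(n)}=0.26,\ 0.15,\ 0.06$ eV, respectively. For $n=0$ and $V=0$, the ground state is unique and icosahedral.*

*Step 1: A global quadratic bound.* Let $L$ be symmetric and invertible, and put $\gamma_L=1-{\rm sgn}\,L$. For every symmetric $Z$ and every $0\le\gamma\le2$,

$${\rm Tr}\,(L+Z)(\gamma-\gamma_L)\ge-\tfrac12{\rm Tr}\,Z|L|^{-1}Z . \tag{19}$$

To see this, expand $\big\||L|^{1/2}(\gamma-1)+|L|^{-1/2}(L+Z)\big\|^2\ge0$ and use $(\gamma-1)^2\le1$. This is the tangent form of the concavity argument used in Refs. 8 and 10.

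*Step 2: Reduction to one pentagon.* Consider the projector $P$ onto a level of $A$. Symmetry and $AP=xP$ fix its elements up to second neighbors. For $F=f(A)$, they give

$$(F_0,F_d,F_s,F_h,F_p)=\frac1{60}\sum_{\rm levels}d\,f(x)\left(1,\ s,\ \frac{x-s}2,\ \frac{xs-1}2,\ \frac{x^2-1}2-xs\right).$$

These are the elements of $F$ on the diagonal, on double bonds, on single bonds, between second neighbors in a hexagon, and between second neighbors in a pentagon.

Let $Z$ be supported on the bonds. Denote its values at site $i$ by $z_i$ on the double bond and $z_i^\pm$ on the single bonds. Then

$${\rm Tr}\,ZFZ=F_0\|Z\|^2+\sum_i\left[2F_hz_i(z_i^++z_i^-)+2F_pz_i^+z_i^-\right].$$

We allow the sixty $z_i$ to vary independently and take a Fourier transform around each pentagon. The form splits into $2\times2$ blocks with diagonal entries $F_0$ and $F_0+F_p\cos q$, and off-diagonal entry $\sqrt2F_h\cos(q/2)$. Hence ${\rm Tr}\,ZFZ\le\kappa\|Z\|^2$, with

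$$\kappa=F_0+\max_{q=0,\,2\pi/5,\,4\pi/5}\left[\tfrac12F_p\cos q+\sqrt{\tfrac14F_p^2\cos^2q+F_h^2(1+\cos q)}\right].$$

If a diagonal matrix $R$ is added, the Schwarz inequality gives

$${\rm Tr}\,(Z+R)F(Z+R)\le\kappa\|Z\|^2+2\beta\|Z\|\,\|R\|+F_0\|R\|^2,\qquad \beta^2=F_d^2+2F_s^2 . \tag{20}$$

Table II lists the cases needed. In its last row, $f_*(x)=(x^{-2}+1/9)^{1/2}$, except that $f_*=6$ on the level $x=-0.13856$. Since $60/g=91.875$, we have $\theta\equiv1-g\kappa>0$ in every row.

**TABLE II.** Sums over Table I. The last two columns are rounded upward.

| $f(x)$ | $60F_0$ | $60F_d$ | $60F_s$ | $60F_h$ | $60F_p$ | $60\kappa$ | $60\beta$ |
|---|---|---|---|---|---|---|---|
| $1/\lvert x-0.2\rvert$ | 58.164 | −1.493 | 6.563 | −11.201 | −17.100 | 73.56 | 9.41 |
| $1/\lvert x-0.1\rvert$ | 59.613 | −8.135 | 7.048 | −12.183 | −18.174 | 76.05 | 12.87 |
| $1/\lvert x-0.02\rvert$ | 65.367 | −16.536 | 8.922 | −14.819 | −21.820 | 85.15 | 20.81 |
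| $f_*$ | 69.153 | | | −13.644 | −20.367 | 87.57 | |

*Step 3: A lower bound on the energy.* Shift the site potentials to zero mean. Let $v$ and $u$ be the norms of the bond and site parts of $V$:

$$v=\sqrt{180}\,\alpha y_{\rm rms}/t_0,\qquad u=\sqrt{60}\,U_{\rm rms}/t_0 .$$

Take any state with $X=-g\Pi\gamma$, and put $Y=-g\Pi(\gamma-\gamma_0)$. Since $\Pi\gamma_0=b_0B/40$, Eq. (2) can be rewritten as

$${\cal E}(\gamma)={\rm Tr}(V-A)\gamma_0+\frac{gb_0^2}{80}-b_0\Delta+\frac{\|Y\|^2}{2g}+{\rm Tr}(-A+Y+V)(\gamma-\gamma_0).$$

We bound the last term by Eq. (19), with $L=x_F-A$ and $Z=Y+V$. We choose $x_F=0.2,\ 0.1,\ 0.02$ for $n=0,1,2$. Using Eq. (20) and minimizing over $\|Y\|$, we obtain

$${\cal E}(\gamma)\ge{\rm Tr}(V-A)\gamma_0+\frac{gb_0^2}{80}-b_0\Delta-nx_F-\Lambda,\qquad \Lambda=\frac{\kappa v^2+2\beta uv+(\theta F_0+g\beta^2)u^2}{2\theta}. \tag{21}$$

*Step 4: An upper bound.* The distortion $X=-3B/31$ gives $-A+X=-\frac{30}{31}(A+S/10)$, which corresponds to $r=1.1$. By Eq. (5), the thirty positive eigenvalues at this $r$ sum to 48.43857, and the next eigenvalue is $-0.229584$.

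Fill the thirty orbitals, and place the $n$ additional electrons in one $T_{1u}$ orbital. Add to $X$ the distortion $-g\Pi\hat C$, with $C=n(\boldsymbol\omega\boldsymbol\omega^T-1/3)$. By Eq. (7), this lowers the energy by $g\lambda n^2/3$. Finally, average the trial energy over the icosahedral images of this state, and let $\bar\gamma$ be the averaged density matrix. The ground-state energy then satisfies

$${\cal E}(\gamma)\le-93.4652+0.2222\,n-0.0108\,n^2+{\rm Tr}\,V\bar\gamma . \tag{22}$$

Differentiating Eq. (5) at $r=1.1$ gives
$${\rm Tr}\,B\bar\gamma=7.2048-0.8698n,\qquad {\rm Tr}\,A\bar\gamma=93.0548-0.1380n .$$
The matrix $\bar\gamma-\gamma_0$ has a constant diagonal. Its bond part is a combination of the orthogonal matrices $B$ and $A$, whose squared norms are 40 and 180. Hence $|{\rm Tr}\,V(\bar\gamma-\gamma_0)|\le\ell_nv$, with $\ell_n=0.348,\ 0.211,\ 0.078$.

*Step 5: Dimerization.* Equations (21) and (22) give, for every sample,

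$$b_0\Delta\ge M_n-\ell_nv-\Lambda,\qquad M_n=0.508,\ 0.196,\ 0.066 . \tag{23}$$

The function $\ell_nv+\Lambda$ is convex in $(v,u)$ because $\kappa F_0>\beta^2$, and it vanishes at the origin. It is therefore enough to bound it at the other two corners of the triangle (18):

| $n$ | at $y_{\rm rms}=y^{(n)}$ | at $U_{\rm rms}=U^{(n)}$ | $M_n$ |
|---|---|---|---|
| 0 | 0.487 | 0.484 | 0.508 |
| 1 | 0.176 | 0.179 | 0.196 |
| 2 | 0.064 | 0.054 | 0.066 |

Each bound is smaller than $M_n$, so $\Delta>0$.

*Step 6: Uniqueness.* Let $n=0$ and $V=0$. The second neighbors within the hexagons form forty triangles, and each site belongs to two of them. Thus

$$\phi\cdot(AS+SA)\phi=\sum_{\rm triangles}(\phi_i+\phi_j+\phi_l)^2\ge0 .$$

A similar bound is used for Kekulé graphene in Ref. 10. For $X=-\Delta B$ with $0\le\Delta\le3$, it implies

$$h^2\ge(1-\Delta/3)^2A^2+\Delta^2>0 . \tag{24}$$

By continuity, exactly thirty levels of $h$ are negative along this segment.

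Let $X_*=-\Delta_*B$ minimize the energy on the segment, and let $h_*$, $\gamma_*$, and $E_*$ be the corresponding hamiltonian, density matrix, and energy. The derivative of the energy is $40\Delta/g-{\rm Tr}\,B\gamma$. It is negative at 0, and it is positive at 3 because ${\rm Tr}\,B\gamma\le80$. The minimum is therefore interior, and symmetry gives $X_*=-g\Pi\gamma_*$. Equations (21) and (22) both apply to this state, so $\Delta_*\ge M_0/b_0>0.1$.

The Schwarz inequality gives $(1-\Delta/3)^2x^2+\Delta^2\ge x^2/(1+x^2/9)$. For $x=-0.13856$ and $\Delta\ge0.1$, the left side also exceeds $1/36$. Equation (24) and the operator monotonicity of the square root then yield $|h_*|^{-1}\le f_*(A)$.

We apply Eq. (19) with $L=h_*$ and $Z=X-X_*$. The last row of Table II gives, for all $X$ and $\gamma$,

$$E(X,\gamma)-E_*\ge\tfrac12(g^{-1}-\kappa)\|X-X_*\|^2\ge0.035\,\|X-X_*\|^2 .$$

Thus $X_*$ is the only minimizing lattice, and the gap in Eq. (24) fixes $\gamma_*$. This completes the proof of (C).

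## VII. SUMMARY AND DISCUSSION

The stability of polarons, found numerically in Ref. 7 for one or two additional electrons, has been proved for one to six. The binding energy, the lattice displacement, and the level splitting have lower bounds that hold in every sample of the site-disorder model. Their worst-case decay with the disorder strength has been determined, and there is no critical strength at which they vanish.

Our results support the conclusion of Ref. 7 that doping reduces the dimerization. They do not support the conclusion that polarons break down at heavy doping. Merged peaks already appear in a limit where every molecule carries a polaron of full amplitude.

The results have the following limitations.

- The constant $C_0$ in (A) comes from compactness and has not been evaluated. The restriction on bond disorder is needed only for Eq. (11).
- Result (B) is asymptotic, so its comparison with simulations at $g=32/49$ is qualitative.
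- The thresholds in (C) cover the worst arrangement of the potentials. They are sufficient conditions, and they lie below the strengths simulated in Ref. 7.
- Coulomb interactions and quantum phonons are omitted, as they are there.

For experiments, these findings are consistent with the two bond lengths of the neutral molecule [1], the pinned distortion of the monoanion [2], and the distorted molecules of K₄C₆₀ [3]. They also show that a single peak in an averaged bond-length distribution is not evidence against polarons. Level splittings and images of individual molecules provide a more direct test.
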